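\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\def\JJ{\mathcal{J}}
\def\GG{\mathcal{G}}
\def\Pb{\mathbf{P}}
\def\Qb{\mathbf{Q}}
\def\Fcd{F^{\bf c}_{\bf d}}

\title{Hypergeometric $\tau$-functions, Hurwitz numbers and paths:\\
a proof by triangularity and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harnad and Orlov showed that the power sum coefficients of the hypergeometric
2D Toda $\tau$-functions with rational weight count both signed branched covers
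of the Riemann sphere and multimonotonic paths in the Cayley graph of $S_n$.
A short proof of both statements is given, using no character theory and no
prior knowledge of the spectrum of the Jucys--Murphy elements. The two counts
are encoded by one operator on symmetric polynomials. Its matrix in the Schur
basis is triangular by the pigeonhole principle, with the content products on
the diagonal. It is also symmetric, because the branch points $0$ and $\infty$
can be exchanged. Hence it is diagonal.
\end{abstract}

\section{Introduction}

In \cite{HO}, Harnad and Orlov gave two enumerative meanings to the Taylor
coefficients of a family of hypergeometric 2D Toda $\tau$-functions \cite{OS}.
One is a signed count of branched covers of $\Pb^1$. The other is a count of
paths in the Cayley graph of $S_n$ made of strictly and weakly monotonic
segments. Special cases include the double Hurwitz numbers of \cite{Ok}, the
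monotone Hurwitz numbers of \cite{GGN} and the path counts of \cite{GH1}.
Arbitrary weight functions were treated in \cite{GH2}.

The proofs in \cite{HO, GH2} expand Schur functions in irreducible characters.
For covers they then use Frobenius' formula for Hurwitz numbers and the content
formula for specialized Schur functions. For paths they use the theorem of Jucys
and Murphy \cite{Ju, Mu1} that symmetric polynomials in the Jucys--Murphy
elements act on irreducible representations by evaluation at the contents. The
shortest proof known to us is that of Alexandrov, Lewanski and Shadrin
\cite[Section~4]{ALS}, who merge the two halves by means of an identity of
Jucys. It still quotes three results of representation theory: the character
expansion of Schur functions, the character formula for products of conjugacy
classes, and the Jucys--Murphy theorem, which is the source of the contents.
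Chapuy and Do{\l}\k{e}ga \cite{CD} avoid representation theory, as a by-product
of their work on the Jack deformation, but through a much longer analysis of
constellations, differential operators and Lax equations.

The proof below needs none of these tools. Of Schur functions it uses only
their leading monomials and the Cauchy identity. The contents come from the fact
that $h+1$ boxes filled with the letters $1,\dots,h$ must repeat a letter. This
is enough to make a certain operator triangular (Lemma~\ref{triangular}), and
an evident symmetry then makes it diagonal (Proposition~\ref{expansion}).

The separate ingredients have precedents. The operator is class multiplication
transported to symmetric functions, as in \cite{LT}, where its eigenvalues are
taken from the Jucys--Murphy theorem. Equation (\ref{garnir}) is the simplest
Garnir relation \cite{Ja}, and the use of such relations to compute a triangular
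action of the Jucys--Murphy elements goes back to Murphy \cite{Mu1, Mu2}.
Diagonalizing an operator by showing it to be triangular and self-adjoint is
Macdonald's method \cite[Chapter~VI]{Mac}. Reading both enumerations from one
central element follows \cite{ALS}. What is new, to our knowledge, is their
combination into a proof in which the action of the Jucys--Murphy elements is
needed on just one explicit vector for each partition, and irreducible
representations never enter.

Section~2 states the two theorems. Section~3 proves the expansion on which both
rest, and Sections~4 and~5 read them off from it.

\section{The hypergeometric 2D Toda $\tau$-functions
$\tau^{(q,{\bf w},{\bf z})}({\bf t},{\bf s})$}

\subsection{Schur functions and power sums}

For a partition $\mu$ of $n$ with $\ell(\mu)$ parts, let $\cyc(\mu)\subset S_n$
be the class of cycle type $\mu$, let $\ell^*(\mu):=n-\ell(\mu)$ be the
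colength, and let $P_\mu:=\prod_i p_{\mu_i}$. For $\pi\in\cyc(\mu)$ we also
write $\ell^*(\pi)$ and $P_\pi$. Symmetric functions are regarded as polynomials
in flow variables ${\bf t}=(t_1,t_2,\dots)$ by setting $p_i=it_i$.

In degree $n$ nothing is lost by taking $p_i=x_1^i+\dots+x_n^i$. The $P_\mu$ and
the Schur functions
\begin{equation}
S_\lambda(x)=\det\big(x_i^{\lambda_j+n-j}\big)\big/\det\big(x_i^{n-j}\big),
\label{schur}
\end{equation}
with $|\mu|=|\lambda|=n$, are then two bases of the space $\Lambda_n$ of
homogeneous symmetric polynomials of degree $n$ in $x_1,\dots,x_n$. Order
monomials and partitions lexicographically. By (\ref{schur}), the leading
monomial of $S_\lambda$ is $x^\lambda=\prod_i x_i^{\lambda_i}$. The only other
fact we need is the Cauchy identity \cite[I, (4.1) and (4.3)]{Mac}
\begin{equation}
\sum_{|\lambda|=n}S_\lambda(x)S_\lambda(y)
=\frac1{n!}\sum_{\sigma\in S_n}P_\sigma(x)P_\sigma(y),
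\label{cauchy}
\end{equation}
each side of which is the part of $\prod_{i,j}(1-x_iy_j)^{-1}$ of degree $n$
in $x$.

\subsection{The family $\tau^{(q,{\bf w},{\bf z})}$ and its two interpretations}

Let ${\bf w}=(w_1,\dots,w_l)$ and ${\bf z}=(z_1,\dots,z_m)$ be formal
parameters. Scalars are taken in $R:=\Qb[[{\bf w},{\bf z}]]$ throughout. Put
\begin{equation}
G(u):=\frac{\prod_{\alpha=1}^l(1+w_\alpha u)}{\prod_{\beta=1}^m(1-z_\beta u)},
\qquad r_\lambda:=\prod_{(i,j)\in\lambda}G(j-i),
\end{equation}
where $(i,j)$ is the box in row $i$ and column $j$. The $\tau$-function of
\cite{HO} and its coefficients $\Fcd(\mu,\nu)$, indexed by tuples of nonnegative
integers ${\bf c}=(c_1,\dots,c_l)$ and ${\bf d}=(d_1,\dots,d_m)$, are defined by
\begin{align}
\tau^{(q,{\bf w},{\bf z})}({\bf t},{\bf s})
&:=\sum_\lambda q^{|\lambda|}\,r_\lambda\,S_\lambda({\bf t})S_\lambda({\bf s})
\notag\\
&\phantom{:}=\sum_{n\ge0}q^n\sum_{|\mu|=|\nu|=n}\ \sum_{{\bf c},{\bf d}}
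\Fcd(\mu,\nu)\,{\bf w}^{\bf c}{\bf z}^{\bf d}\,P_\mu({\bf t})P_\nu({\bf s}).
\label{tau}
\end{align}
From now on, fix $n\geq1$ and partitions $\mu,\nu$ of $n$.

The Hurwitz number $H(\mu^{(1)},\dots,\mu^{(N)})$ is the sum of $1/|\Aut f|$
over the equivalence classes of $n$-sheeted covers $f$ of $\Pb^1$, not
necessarily connected, which have the indicated ramification profiles over $N$
fixed points and are unramified elsewhere. The following are Theorems~2.1
and~2.2 of \cite{HO}.

\begin{theorem}[Geometric interpretation]\label{geometric}
The coefficients in (\ref{tau}) are the signed counts of covers
\begin{equation}
\Fcd(\mu,\nu)=\sum(-1)^{C+D}\,
H\big(\mu,\nu,\{\mu^{(\alpha)}\},\{\nu^{(\beta,i)}\}\big).
\label{signed}
\end{equation}
Here $\mu$ and $\nu$ are the profiles over $0$ and $\infty$, and the sum runs
over all choices of
\begin{itemize}
\item[(i)] profiles $\mu^{(1)},\dots,\mu^{(l)}$ with
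$\ell^*(\mu^{(\alpha)})=c_\alpha$;
\item[(ii)] for each colour $\beta=1,\dots,m$, a sequence
$\nu^{(\beta,1)},\dots,\nu^{(\beta,j_\beta)}$ of $j_\beta\ge0$ profiles
different from $(1^n)$, with $\sum_i\ell^*(\nu^{(\beta,i)})=d_\beta$.
\end{itemize}
In the sign, $C=\sum_\beta j_\beta$ is the number of coloured branch points and
$D=\sum_\beta d_\beta$. Every cover counted has Euler characteristic
\begin{equation}
2-2g=\ell(\mu)+\ell(\nu)-\sum_\alpha c_\alpha-\sum_\beta d_\beta .
\label{genus}
\end{equation}
\end{theorem}

\begin{theorem}[Combinatorial interpretation]\label{combinatorial}
Let $k=\sum_\alpha c_\alpha+\sum_\beta d_\beta$. Then $n!\,\Fcd(\mu,\nu)$ is the
number of paths
\begin{equation}
\sigma,\quad \sigma(a_1\,b_1),\quad\dots,\quad
\sigma(a_1\,b_1)\cdots(a_k\,b_k),\qquad a_i<b_i,
\end{equation}
from $\cyc(\mu)$ to $\cyc(\nu)$ with the following property. When the steps are
cut into consecutive segments of lengths $c_1,\dots,c_l,d_1,\dots,d_m$, the
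$b_i$ increase strictly within each of the first $l$ segments and weakly within
each of the last $m$.
\end{theorem}

\begin{remark}
The statements in \cite{HO} do not display the normalizations $1/|\Aut f|$ and
$n!$, which are those of \cite{GH2, ALS}. They also carry an extra sign
$(-1)^{mn}$, which must be removed, as was pointed out in \cite{ALS}. For
example, take $n=3$, $l=0$, $m=1$, $d_1=1$, $\mu=(2,1)$ and $\nu=(1^3)$. The
coefficient in (\ref{tau}) is $+\frac12$. There are three paths, and there is
one cover, which has two automorphisms and $C=D=1$.
\end{remark}

\section{The double power sum expansion}

\subsection{A central element and its action on $\Lambda_n$}

The Jucys--Murphy elements are $\JJ_b:=\sum_{a<b}(a\,b)$, for $b=1,\dots,n$.
They commute with each other, since $\JJ_b$ commutes with $S_{b-1}$. They
satisfy Jucys' identity \cite{Ju}
\begin{equation}
E(w):=(1+w\JJ_1)\cdots(1+w\JJ_n)=\sum_{\pi\in S_n}w^{\ell^*(\pi)}\pi .
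\label{jucys}
\end{equation}
This follows by induction on $n$. A permutation in $S_n$ either lies in
$S_{n-1}$ or is uniquely of the form $\pi(a\,n)$ with $\pi\in S_{n-1}$ and
$a<n$. The factor $(a\,n)$ inserts $n$ after $a$ in a cycle of $\pi$, and so
raises the colength by one.

By (\ref{jucys}), $E(w)$ is central in the group algebra. Hence so is
\begin{equation}
\GG:=\prod_{b=1}^nG(\JJ_b)
=\prod_{\alpha=1}^lE(w_\alpha)\prod_{\beta=1}^mE(-z_\beta)^{-1}
=:\sum_{\pi\in S_n}\GG_\pi\,\pi .
\label{central}
\end{equation}
Extend $\pi\mapsto P_\pi$ linearly to a map $U\mapsto P_U$ from $R[S_n]$ to
$\Lambda_n$. Since $\GG$ is central, $P_{\GG\pi}=P_{\pi\GG}$ depends only on the
class of $\pi$. There is therefore a linear operator $T$ on $\Lambda_n$ with
\begin{equation}
TP_U=P_{\GG U}=P_{U\GG}\qquad\text{for all }U\in R[S_n].
\end{equation}

To find the monomials in $P_U$, let $S_n$ act on linear combinations of words
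$v=(v_1,\dots,v_n)$ in the letters $1,\dots,n$ by permuting positions. Write
$x^v:=x_{v_1}\cdots x_{v_n}$, and let $\langle v|U|v\rangle$ be the coefficient
of $v$ in $Uv$. A permutation fixes exactly those words that are constant on
its cycles, so
\begin{equation}
P_U(x)=\sum_v\langle v|U|v\rangle\,x^v .
\label{trace}
\end{equation}

\subsection{Triangularity}

\begin{lemma}\label{triangular}
For each partition $\lambda$ of $n$, the difference
$TS_\lambda-r_\lambda S_\lambda$ is a linear combination of the $S_\kappa$ with
$\kappa<\lambda$.
\end{lemma}

\begin{proof}
Number the boxes of $\lambda$ by $1,\dots,n$, going down each column and taking
the columns from left to right. Words are then fillings of the diagram. For a
set $K$ of boxes, let $A_K:=\sum_\pi\sgn(\pi)\,\pi$, summed over the
permutations of $K$. It annihilates every word that repeats a letter in $K$.
Let $A_\lambda$ be the product of the $A_K$ over the columns $K$ of $\lambda$.
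Call a word \emph{packed} if each column contains exactly the letters
$1,\dots,h$, where $h$ is its height.

If $v$ repeats a letter in some column, then $A_\lambda v=0$. Otherwise
$\langle v|A_\lambda|v\rangle=1$, and a column of height $h$ contributes to
$x^v$ a factor at most $x_1\cdots x_h$. In that case $x^v\le x^\lambda$, with
equality precisely when $v$ is packed. By (\ref{trace}), the leading term of
$P_{A_\lambda}$ is a positive integer times $x^\lambda$.

Now let $v$ be packed and put $\psi:=A_\lambda v$. This is a combination of
packed words, and it is alternating in each column. Consider the box $b$ in
position $(i,j)$. The boxes $a<b$ are the $i-1$ boxes above it, each of which
gives $(a\,b)\psi=-\psi$, and the boxes of the $j-1$ columns to its left. Let
$K$ be one of these columns, of height $h$. The column of $b$ is no taller, so a
packed word has only the letters $1,\dots,h$ in the $h+1$ boxes of $K\cup\{b\}$,
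and must repeat one. Splitting the permutations of $K\cup\{b\}$ into cosets
gives
\begin{equation}
0=A_{K\cup\{b\}}\psi=\Big(1-\sum_{a\in K}(a\,b)\Big)A_K\psi
=h!\,\Big(\psi-\sum_{a\in K}(a\,b)\psi\Big).
\label{garnir}
\end{equation}
Each column to the left thus contributes $\psi$ to $\JJ_b\psi$. Therefore
\begin{equation}
\JJ_b\psi=\big((j-1)-(i-1)\big)\psi=(j-i)\psi,
\qquad\text{and so}\qquad \GG\psi=r_\lambda\psi .
\end{equation}

Every word with $x^v\ge x^\lambda$ is either annihilated by $A_\lambda$ or
packed, so it is annihilated by $(\GG-r_\lambda)A_\lambda$. By (\ref{trace}),
$(T-r_\lambda)P_{A_\lambda}$ contains only monomials smaller than $x^\lambda$.
The $P_{A_\lambda}$ have the same leading monomials as the $S_\lambda$, so they
form a basis of $\Lambda_n$ related to the Schur basis by a triangular matrix.
We have shown that $T$ is triangular in the first basis, with diagonal entries
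$r_\lambda$. The same then holds in the second.
\end{proof}

\subsection{Symmetry}

\begin{proposition}\label{expansion}
$TS_\lambda=r_\lambda S_\lambda$ for each partition $\lambda$ of $n$, and
\begin{equation}
\Fcd(\mu,\nu)=\frac1{n!}\sum_{\sigma\in\cyc(\mu)}\ \sum_{\rho\in\cyc(\nu)}
[{\bf w}^{\bf c}{\bf z}^{\bf d}]\ \GG_{\sigma^{-1}\rho},
\label{master}
\end{equation}
where the bracket denotes extraction of a coefficient.
\end{proposition}

\begin{proof}
Apply $T$ to (\ref{cauchy}) in the variables $y$:
\begin{equation}
\sum_{|\lambda|=n}S_\lambda(x)\,(TS_\lambda)(y)
=\frac1{n!}\sum_{\sigma,\rho\in S_n}
\GG_{\sigma^{-1}\rho}\,P_\sigma(x)P_\rho(y).
\label{kernel}
\end{equation}
The permutations $\sigma^{-1}\rho$ and $\rho^{-1}\sigma$ have the same cycle
type and $\GG$ is central, so the right side is unchanged when $x$ and $y$ are
exchanged. The matrix of $T$ in the Schur basis is therefore symmetric. By
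Lemma~\ref{triangular} it is also triangular, so it is diagonal, with entries
$r_\lambda$. The left side of (\ref{kernel}) is now the coefficient of $q^n$ in
(\ref{tau}). Comparing coefficients of $P_\mu(x)P_\nu(y)$ gives (\ref{master}).
\end{proof}

\section{Geometric interpretation: signed counting of covers}

By the usual monodromy correspondence \cite[Chapter~1]{LZ},
\begin{equation}
H(\mu^{(1)},\dots,\mu^{(N)})=\frac1{n!}\,
\#\big\{(\pi_1,\dots,\pi_N):\ \pi_i\in\cyc(\mu^{(i)}),\
\pi_1\cdots\pi_N=1\big\},
\label{monodromy}
\end{equation}
and this number does not depend on the order of the profiles. Expand the factors
of (\ref{central}) using the right side of (\ref{jucys}) and the geometric
series
\begin{equation}
E(-z)^{-1}=\sum_{j\ge0}(-1)^j
\Big(\sum_{\pi\ne1}(-z)^{\ell^*(\pi)}\pi\Big)^j .
\end{equation}
The coefficient of ${\bf w}^{\bf c}{\bf z}^{\bf d}$ in $\GG$ becomes the sum of
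$(-1)^{C+D}\,\Pi$ over all formal products
\begin{equation}
\Pi=\pi_1\cdots\pi_l\prod_{\beta=1}^m(\pi_{\beta,1}\cdots\pi_{\beta,j_\beta})
\end{equation}
whose factors have cycle types $\mu^{(\alpha)}$ and $\nu^{(\beta,i)}$ as in (i)
and (ii). Such a product contributes to (\ref{master}) once for each pair
$\sigma\in\cyc(\mu)$, $\rho\in\cyc(\nu)$ with $\sigma\,\Pi\,\rho^{-1}=1$. Since
$\rho^{-1}$ has the same cycle type as $\rho$, grouping the terms by cycle types
and applying (\ref{monodromy}) gives (\ref{signed}). Finally, the
Riemann--Hurwitz formula says that the Euler characteristic of a cover is $2n$
minus the sum of all the colengths, which is (\ref{genus}). This proves
Theorem~\ref{geometric}. \qed

\section{Combinatorial interpretation: multimonotonic paths}

Now expand the same factors using the left side of (\ref{jucys}):
\begin{equation}
[w^c]\,E(w)=\sum_{b_1<\dots<b_c}\JJ_{b_1}\cdots\JJ_{b_c},\qquad
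[z^d]\,E(-z)^{-1}=\sum_{b_1\le\dots\le b_d}\JJ_{b_1}\cdots\JJ_{b_d}.
\end{equation}
Substituting $\JJ_b=\sum_{a<b}(a\,b)$ shows that the coefficient of
${\bf w}^{\bf c}{\bf z}^{\bf d}$ in $\GG$ is the sum of the products
$(a_1\,b_1)\cdots(a_k\,b_k)$ over all sequences of steps allowed in
Theorem~\ref{combinatorial}. Thus
$[{\bf w}^{\bf c}{\bf z}^{\bf d}]\,\GG_{\sigma^{-1}\rho}$ is the number of
allowed paths from $\sigma$ to $\rho$, and (\ref{master}) proves
Theorem~\ref{combinatorial}. \qed

\begin{remark}
Section~3 uses the form of $G$ only to know that $\prod_bG(\JJ_b)$ is central.
This holds for any weight $G(u)=1+\sum_{i\ge1}G_i\,\epsilon^iu^i$, with
$\epsilon$ formal. Indeed, each coefficient of $\epsilon$ is a symmetric
polynomial in the $\JJ_b$, hence a polynomial in the coefficients of $E(w)$.
So the same argument expands the $\tau$-functions of \cite{GH2}.
\end{remark}

\begin{remark}
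The content formulae assumed in the earlier proofs come out as consequences.
The relation $TS_\lambda=r_\lambda S_\lambda$ is the Jucys--Murphy theorem for
$\GG$, expressed in symmetric functions. For $(l,m)=(1,0)$ and
${\bf t}_\infty=(1,0,0,\dots)$, we have
$(TP_\pi)({\bf t}_\infty)=w^{\ell^*(\pi)}$. Evaluating the relation at
${\bf t}_\infty$ therefore gives
\begin{equation}
w^n\,S_\lambda\big|_{p_1=p_2=\dots=1/w}
=S_\lambda({\bf t}_\infty)\prod_{(i,j)\in\lambda}\big(1+w(j-i)\big),
\end{equation}
the specialization on which the geometric proof in \cite{HO} is based.
\end{remark}

\end{document}
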